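\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\bar w}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\convp}{\stackrel{\prob}{\longrightarrow}}
\newcommand{\Yin}{Y_{\rm in}}
\newcommand{\Yout}{Y_{\rm out}}

\title{Hubs, two-edge paths and rumor spreading on\\ preferential attachment networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study asynchronous push-pull rumor spreading on the Barab\'asi--Albert graph with $n$ vertices and $m\ge2$ edges per vertex. Doerr, Fouz and Friedrich proved in 2012 that a rumor reaches almost all vertices in time $O(\sqrt{\log n})$. We prove a matching lower bound, and determine the spreading time up to an error that tends to zero. The time needed to pass the rumor between two typical vertices, centered by $c_1\sqrt{\log n}-c_2\log\log n$, converges in distribution to a sum of two independent random variables defined on the local limit of the graph. Both constants are explicit, and $c_1^2=8/\big((m^2-1)\sum_{d\ge m}d^{-3}\big)$.

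It follows that the informed fraction rises from nearly $0$ to nearly $1$ in a window of bounded length, along a deterministic curve. The oldest vertex spreads a rumor in half the typical time, and no source improves on it by more than an additive constant. The proof builds on an idea of Bhamidi, van der Hofstad and Hooghiemstra from first passage percolation with infinite mean degrees: replace the network by its hubs, joined by two-edge paths through vertices of low degree.
\end{abstract}

\noindent
{\bf MSC2020 subject classification.} 60C05, 05C80, 60K35, 68W15.

\section{Introduction}
\label{sec-int}
Randomized rumor spreading was proposed by Demers et al.\ \cite{Demers} as a way of keeping the copies of a database consistent. It has since become a standard tool in distributed computing, and a standard model for the spread of news in social networks. In the \emph{push-pull} protocol, every vertex repeatedly calls a random neighbor, and after the call both know the rumor if either knew it before. In the \emph{asynchronous} version \cite{Boyd}, each vertex makes its calls at the times of its own Poisson process of rate one. The basic question is how long the rumor needs to reach most of a large network.

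On the complete graph and on sufficiently dense Erd\H{o}s--R\'enyi graphs, the answer is of order $\log n$ \cite{Janson,PanSpe}. Power-law degrees change it drastically. Fountoulakis, Panagiotou and Sauerwald \cite{FPS} showed that bounded time suffices in Chung--Lu graphs with degree exponent in $(2,3)$. The preferential attachment graph of Barab\'asi and Albert \cite{BA} has exponent exactly $3$, and so lies on the boundary of that regime. For this graph, Doerr, Fouz and Friedrich \cite{DFF12} proved that time $O(\sqrt{\log n})$ suffices to inform all but $o(n)$ vertices. This is far below the graph distance $\log n/\log\log n$ between typical vertices. As far as we know, their bound has been neither improved nor matched by a lower bound, so that even the order of the spreading time has remained open.

We settle this problem. We show that $\sqrt{\log n}$ is the correct order, we find the leading constant and a second term of order $\log\log n$, and we prove that what remains converges in distribution.

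Our starting point is the work of Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH} on first passage percolation (FPP) with i.i.d.\ weights on the erased configuration model with infinite mean degrees. They showed that optimal paths alternate between vertices of very high degree and ordinary vertices. The problem thus reduces to FPP on the high-degree vertices, with effective weights whose density vanishes linearly at zero. They controlled the reduced problem by a path count in which each high-degree vertex contributes a harmonic sum. In their model the reduced problem gives only a vanishing correction to the passage time. We shall see that the push-pull protocol forces the same alternation on the Barab\'asi--Albert graph, although its mean degree is finite, and that here the reduced problem gives the main term.

Section \ref{sec-not} defines the model, and Section \ref{sec-results} states and explains the results. Earlier work is discussed in Section \ref{sec-rlt}. The proofs occupy Sections \ref{sec-proofs} and \ref{sec-curve}, and Section \ref{sec-conc} lists some open questions.

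\section{Notation and definitions}
\label{sec-not}
Throughout, $m\ge2$ is a fixed integer, $n\to\infty$, and $L=\log n$. We write $[n]=\{1,\dots,n\}$, and we let $A_1,A_2$ be independent uniform elements of $[n]$. A sequence of events holds \emph{with high probability} ({\bf whp}) if its probability tends to one. The symbols $O_\prob(1)$ and $o_\prob(1)$ stand for a tight sequence and for a sequence that tends to zero in probability.

\paragraph{Preferential attachment graph:}
We use the formulation of Bollob\'as and Riordan \cite{BR}. Points $1,\dots,mn$ arrive one at a time, and each sends one edge. The edge of point $k$ goes to a given earlier point of current degree $d$ with probability $d/(2k-1)$, and to $k$ itself with probability $1/(2k-1)$. Merging consecutive blocks of $m$ points gives a multigraph $\GG_n$ on $[n]$. We call $i$ \emph{older} than $j$ if $i<j$. The degree $d_v\ge m$ of $v$ is its number of half-edges.

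\paragraph{Construction from independent stubs:}
We use the following description of $\GG_n$, also from \cite{BR}, with uniform order statistics written in terms of exponential variables. Let $\Gamma_0=0$, and let $\Gamma_k$ be the sum of the first $k$ terms of an i.i.d.\ sequence of mean one exponentials. Vertex $i$ has the $m$ \emph{stubs} $m(i-1)+1,\dots,mi$ and the interval $(\sqrt{\Gamma_{m(i-1)}},\sqrt{\Gamma_{mi}}]$, whose length we call $w_i$. Given $(\Gamma_k)$, each stub $k\le mn$ independently picks a uniform point of $(0,\sqrt{\Gamma_k}]$. The vertex whose interval contains this point is the \emph{target} of the stub. Joining the vertex of each stub to its target gives a multigraph with the law of $\GG_n$. In particular, if $i$ is older than the vertex of stub $k$, then
\begin{equation}
\label{stub}
\prob\big(k\text{ has target }i\mid(\Gamma_j)_{j\ge1}\big)=w_i/\sqrt{\Gamma_k}.
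\end{equation}
We define the \emph{strength}, the \emph{log-age} and the \emph{level} of vertex $i$ by
\begin{equation}
G_i=\Gamma_{mi}-\Gamma_{m(i-1)},\qquad y_i=\log(n/i),\qquad \ell_i=\min\{y_i,\log(nw_i^2)\}.
\end{equation}
The strengths are i.i.d.\ Gamma$(m,1)$ variables. The level is the log-age, reduced when the strength is small.

\paragraph{The protocol as FPP:}
At rate one, each vertex calls along one of its half-edges, chosen uniformly. Calls along a given half-edge at $u$ thus form a Poisson process of rate $1/d_u$. Give each half-edge at $u$ a \emph{clock}, equal to $d_u$ times an independent mean one exponential. The \emph{weight} of an edge $e=uv$ is the smaller of its two clocks, which is exponential with rate
\[
r_e=1/d_u+1/d_v\le1 .
\]
Let $T(u,v)$ be the minimal weight of a path from $u$ to $v$. By the lack of memory of the exponential law, the times at which the vertices learn a rumor started at $u$ have the joint law of $(T(u,v))_{v\in[n]}$. We work with $T$ from now on.

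\paragraph{Routes:}
A \emph{route} $\pi$ is a self-avoiding path with at least one edge, together with a choice of one endpoint of each edge as its \emph{owner}. The owner is the vertex that makes the call. The \emph{duration} $|\pi|$ is the sum over the edges of the clock at the owner's end. Thus, for $u\ne v$, $T(u,v)$ is the minimal duration of a route from $u$ to $v$. A route \emph{ends with a push} if its last vertex does not own its last edge.

\subsection{The P\'olya point tree}
\label{sec-tree}
The local limit of preferential attachment graphs was found by Berger, Borgs, Chayes and Saberi \cite{BBCS}. In our coordinates it is a rooted tree whose vertices have marks $(y,G)$. At the root, $y$ is a mean one exponential and $G$ is Gamma$(m,1)$. A vertex with mark $(y,G)$ has two kinds of children, and all choices below are independent.
\begin{itemize}
\item It has $m-1$ older children if its parent is older than itself, and $m$ otherwise. Each has log-age $y+2E$, with $E$ a mean one exponential, and a Gamma$(m+1,1)$ strength.
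\item The log-ages $y'$ of its younger children form a Poisson process on $[0,y]$ with intensity $\frac12G\e^{(y-y')/2}dy'$. Their strengths are Gamma$(m,1)$.
\end{itemize}
The level of a vertex with mark $(y,G)$ is $y+\min\{0,\log(G^2/(4m))\}$. Clocks and routes are defined as on $\GG_n$.

\section{Results}
\label{sec-results}
We first describe the passage time between two vertices, and then the growth of the informed set.

\subsection{The passage time between typical vertices}
The statement involves two constants and a limiting random variable. Let $(D_s)_{s\ge0}$ and $(D'_t)_{t\ge0}$ be independent rate one Yule processes with $D_0=m$ and $D'_0=m+1$. Put
\begin{equation}
\zeta_j=\sum_{d\ge m}d^{-j},\qquad
J=\iint_{0<s<t}\expec\Big[\frac{D_s+D'_t}{(D_sD'_t)^2}\Big]\,ds\,dt,
\end{equation}
and
\begin{equation}
\label{ab}
a=\tfrac12(m^2-1)\zeta_3,\qquad b=(m^2-1)(mJ-\zeta_4),\qquad
g(\ell)=\sqrt{\ell/a}-\frac{b}{4a^2}\log\ell .
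\end{equation}
On the P\'olya point tree, define the \emph{delay}
\begin{equation}
\label{Vdef}
V=\lim_{R\to\infty}\ \inf_\pi\big\{|\pi|-g(\ell_x)\big\}.
\end{equation}
The infimum is over the routes $\pi$ from the root that end with a push at a vertex $x$ of level $\ell_x>R$. It increases with $R$, so the limit exists.

\begin{Theorem}[Asymptotics of the passage time]
\label{thm-main}
Let $m\ge2$. The delay $V$ is a.s.\ finite and has a continuous distribution function $F$. Let $V_1,V_2$ be independent copies of $V$.\\
(a) As $n\to\infty$,
\begin{equation}
T(A_1,A_2)-\sqrt{\frac{8\log n}{(m^2-1)\zeta_3}}+\frac{b}{2a^2}\log\log n\ \convd\ V_1+V_2 .
\end{equation}
(b) More precisely, $T(A_1,A_2)=T(A_1,1)+T(A_2,1)+o_\prob(1)$, and
\begin{equation}
\big(T(A_1,1)-g(L),\ T(A_2,1)-g(L)\big)\convd(V_1,V_2).
\end{equation}
\end{Theorem}

For $m=2$ the coefficient of $\sqrt{\log n}$ is $\sqrt{8/(3\zeta(3)-3)}\approx3.63$, where $\zeta(3)$ is Ap\'ery's constant. It tends to $4$ as $m\to\infty$.

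Here is the intuition behind Theorem \ref{thm-main}. An edge between two vertices of high degree is slow, since neither endpoint is likely to use it. A common neighbor of small degree $d$ does much better. It pulls the rumor from one of them and pushes it to the other, in a time with density $d^{-2}t\e^{-t/d}$. Paths through two such vertices have a density of order $t^2$. Adding up, the expected number of these connections between $i$ and $j$ with duration in $dt$ is
\[
\frac{4w_iw_j}{m+1}\Big(at+\frac b2t^2+\cdots\Big)dt .
\]

The sum of $w_i^2$ over the vertices of log-age at most $\ell$ is a harmonic sum, close to $(m+1)\ell/4$. While these are the vertices within reach, the total degree $S$ of the informed set therefore grows at the exponential rate $\theta$ given by $\ell(a\theta^{-2}+b\theta^{-3})\approx1$. This means that $\theta\approx\sqrt{a\ell}+b/(2a)$. A set of total degree $S$ reaches log-ages up to $\ell\approx2\log S$. Hence $d\ell/dt\approx2\theta$, and log-age $\ell$ is reached at time $g(\ell)+O(1)$. The $O(1)$ term is decided near the source, and it is the delay $V$. The oldest vertex has log-age $L$, and the way down from it to the destination is a reversed copy of the way up.

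\subsection{The spreading curve and the best source}
Let $I_n(v,t)=n^{-1}\#\{x:T(v,x)\le t\}$ be the fraction of vertices that know, at time $t$, a rumor started at $v$.

\begin{Theorem}[Spreading curve]
\label{thm-curve}
Let $m\ge2$.\\
(a) {\bf Oldest source:} $\sup_t|I_n(1,g(L)+t)-F(t)|\convp0$.\\
(b) {\bf Typical source:} $\sup_t|I_n(A_1,T(A_1,1)+g(L)+t)-F(t)|\convp0$. In particular, for each $q\in(0,1)$, the time needed to inform a fraction $q$ of the vertices is $2g(L)+O_\prob(1)$.\\
(c) {\bf Arbitrary source:} For every $\eps>0$ there is an $M<\infty$ such that, {\bf whp}, $I_n(v,g(L)-M)\le\eps$ for all $v\in[n]$.
\end{Theorem}

Part (c) shows that the upper bound of \cite{DFF12} has the right order wherever the rumor starts.

\section{Discussion and related literature}
\label{sec-rlt}

\paragraph{Rumor spreading on preferential attachment graphs.}
When calls are made in synchronous rounds, Chierichetti, Lattanzi and Panconesi \cite{CLP} showed that $O(\log^2n)$ rounds inform every vertex. Doerr, Fouz and Friedrich \cite{DFF11} proved that the right order is $\log n$, and that it drops to $\log n/\log\log n$ if a vertex avoids repeating its last call. Their asynchronous bound \cite{DFF12} is the result closest to ours. The observation that vertices of low degree act as fast links between hubs is central to the upper bounds in \cite{DFF11,DFF12,FPS}. Two-edge paths also underlie the string of diamonds, which separates the synchronous and asynchronous protocols on general graphs \cite{ACMW,AMP}.

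\paragraph{FPP on random graphs.}
From \cite[Section 6]{BHH} we take the reduction to hubs and the way of counting paths in the reduced problem. A path made of $k$ two-edge steps has weight at most $W$ with probability at most $W^{2k}/(2k)!$, and each hub contributes a harmonic sum. Summing over $k$ gives the factor $\exp(CW\sqrt{\log K})$ in \cite[Proposition 6.4]{BHH}. In our setting the same count gives $n^{-1}\exp(CW\sqrt{\log n})$, which explains the order $\sqrt{\log n}$. To obtain the sharp result, we let the range of the harmonic sum grow with time, include three-edge connections, and account for the dependence of the rates on the final degrees. Other degree-dependent weights are studied on spatial graphs in \cite{KLL}. The passage from a two-point limit law to an epidemic curve follows \cite{BHK}.

\paragraph{Barriers and changes of measure.}
Dereich, M\"onch and M\"orters \cite{DMM} studied graph distances at degree exponent $3$ by counting only those paths that do not reach old vertices too soon. We use a continuous-time barrier of this kind. Moving barriers, and second moments under a tilted law on paths, are familiar from branching processes \cite{Bramson,LPP}.

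\paragraph{Organization of the proofs and conventions on notation.}
Section \ref{sec-proofs} proves Theorem \ref{thm-main} conditionally on almost every sequence $(\Gamma_k)_{k\ge1}$. The unconditional statement then follows by bounded convergence. Section \ref{sec-curve} deduces Theorem \ref{thm-curve}. The constants $c,C,C_0,R_0$ depend only on $m$. Constants called $K$ may also depend on $(\Gamma_k)$ and on the threshold $R$. The values of $c,C,K$ may change from line to line, and all estimates are for $n$ sufficiently large.

\section{Proofs for the passage time: Theorem \ref{thm-main}}
\label{sec-proofs}
Since $m\ge2$, we have $\expec[G_1^{-3/2}]<\infty$. The Marcinkiewicz--Zygmund strong law therefore gives, almost surely,
\begin{equation}
\label{env}
\Gamma_k=k+o(k^{2/3}),\qquad \sum_{i\le j}G_i^p=j\,\expec[G_1^p]+o(j^{2/3})\quad\text{for }p\in\{-1,2,3\}.
\end{equation}
Also almost surely, $\max_{i\le n}G_i\le L^2$ for large $n$, and the empirical law of $(i/n,G_i)_{i\le n}$ converges to the product of the uniform and Gamma$(m,1)$ laws. We fix a sequence $(\Gamma_k)$ with these properties and with the almost sure property \eqref{S-lim} below. In this section, probabilities and expectations on $\GG_n$ are conditional on this sequence. Note that
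\begin{equation}
\label{w-asy}
w_i=\frac{G_i}{\sqrt{\Gamma_{mi}}+\sqrt{\Gamma_{m(i-1)}}}=\frac{G_i}{2\sqrt{mi}}\big(1+o(i^{-1/3})\big).
\end{equation}
We call a vertex $i$ \emph{young} if $y_i\le20\log L$.

\subsection{Overview of the proof of Theorem \ref{thm-main}}
The proof rests on three propositions. Put
\[
g_*(\ell)=g(\ell)+\ell^{-1/4}.
\]
Let $R\ge R_0$, where $R_0$ is a large constant; in particular $g_*$ is increasing on $[R_0,\infty)$. For $v\in[n]$, define
\begin{equation}
V_{n,R}(v)=\min_\pi\big\{|\pi|-g_*(\ell_x)\big\}.
\end{equation}
The minimum is over the routes from $v$ that end with a push at a vertex $x$ with $\ell_x>R$, and it is $+\infty$ if there are none. Let $V^{(r)}_{n,R}(v)$ be the same minimum over routes with at most $r$ edges. Let $V_R$ and $V_R^{(r)}$ be the corresponding infima for the root of the P\'olya point tree. Then $V_R^{(r)}\downarrow V_R$ as $r\to\infty$, and $V_R\uparrow V$ as $R\to\infty$.

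\begin{Proposition}[Local convergence]
\label{prop-local}
Fix $R$ and $r$. The pair $(V^{(r)}_{n,R}(A_1),V^{(r)}_{n,R}(A_2))$ converges in distribution in $(-\infty,\infty]^2$ to two independent copies of $V_R^{(r)}$. Moreover, {\bf whp}, the ball of radius $r$ around $A_1$ is a tree with at most $L$ edges, and all its vertices are young.
\end{Proposition}

The second proposition says that the delay is decided near the source and cannot be made up later.

\begin{Proposition}[Lower bounds]
\label{prop-lower}
Fix $R\ge R_0$. Then:\\
(a) $\lim_{s\to-\infty}\limsup_n\prob(V_{n,R}(A_1)<s)=0$;\\
(b) for each $s$, $\lim_{r\to\infty}\limsup_n\prob\big(V_{n,R}(A_1)<s\le V^{(r)}_{n,R}(A_1)\big)=0$;\\
(c) for all $s_1,s_2$,
\[
\prob\big(V_{n,R}(A_1)\ge s_1,\ V_{n,R}(A_2)\ge s_2,\ T(A_1,A_2)\le2g(L)+s_1+s_2\big)\to0 .
\]
\end{Proposition}

The third says that almost no further time is lost on the way to the oldest vertex.

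\begin{Proposition}[Upper bound]
\label{prop-upper}
For $R\ge R_0$ and each $s$,
\[
\limsup_n\prob\big(V_{n,R}(A_1)<s,\ T(A_1,1)>g(L)+s+CR^{-1/4}\big)\le C/R .
\]
\end{Proposition}

These propositions are proved in Sections \ref{sec-local}, \ref{sec-lower} and \ref{sec-upper}.

\begin{proof}[Proof of Theorem \ref{thm-main} subject to Propositions \ref{prop-local}--\ref{prop-upper}]
Along a line of older children in the tree, the log-ages tend to infinity and the strengths are i.i.d. The levels are thus unbounded, and $V_R<\infty$ a.s. By Propositions \ref{prop-local} and \ref{prop-lower}(b), for $s_1,s_2$ outside a countable set,
\begin{equation}
\label{VR-conv}
\prob\big(V_{n,R}(A_1)<s_1,\ V_{n,R}(A_2)<s_2\big)\to\prob(V_R<s_1)\,\prob(V_R<s_2).
\end{equation}
Proposition \ref{prop-lower}(a) now gives $V_R>-\infty$ a.s. In particular, $V_{n,R}(A_1)$ is tight for each $R$.

Write $\Delta_i=T(A_i,1)-g(L)$. Apply Proposition \ref{prop-lower}(c) on a fine finite grid of values $(s_1,s_2)$. Together with the triangle inequality, this gives
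\begin{equation}
\label{squeeze}
V_{n,R}(A_1)+V_{n,R}(A_2)-o_\prob(1)\le T(A_1,A_2)-2g(L)\le\Delta_1+\Delta_2 .
\end{equation}
Taking first $R$ and then $s$ large in Proposition \ref{prop-upper} shows that the positive part of $\Delta_i$ is tight. By \eqref{VR-conv} and \eqref{squeeze}, the sum of two independent copies of $V_R$ is then bounded above in probability, uniformly in $R$. Hence $V$ is finite, and the family $(V_R)_{R\ge R_0}$ is tight.

We may therefore apply Proposition \ref{prop-upper} on a finite grid that does not depend on $R$. This yields, for every $\eps>0$,
\[
\lim_{R\to\infty}\limsup_n\prob\big(\Delta_i>V_{n,R}(A_i)+\eps\big)=0 .
\]
Combined with \eqref{squeeze}, it shows that $\Delta_i-V_{n,R}(A_i)$ and $T(A_1,A_2)-2g(L)-\Delta_1-\Delta_2$ tend to zero in probability, as first $n$ and then $R$ tend to infinity. Part (b) follows from \eqref{VR-conv}, and part (a) follows from part (b).

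It remains to show that $F$ is continuous. Every route from the root uses exactly one of the clocks on the edges at the root. Given the tree, the minimum of these clocks is exponential, and it is independent of the excesses over the minimum and of all other clocks. So $V$ is, conditionally on the tree, an exponential variable plus an independent variable. It therefore has no atoms.
\end{proof}

\subsection{Local convergence: Proof of Proposition \ref{prop-local}}
\label{sec-local}
This is the convergence of \cite{BBCS}. We give the argument because we need it with marks and conditionally on $(\Gamma_k)$. Explore the balls around $A_1$ and $A_2$ one vertex at a time, each time revealing all edges at that vertex. The marks $(y,G)$ of $A_1$ and $A_2$ converge to independent root marks.

Suppose that boundedly many vertices have been found, all with bounded marks, and let $v$ be the next one to be explored. The unrevealed stubs are still independent. Each is conditioned to miss the vertices already explored, which is an event of probability $1-O(1/n)$.

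An unrevealed stub of $v$ has its target below $\eps n$ with probability $O(\sqrt\eps)$. By \eqref{stub} and \eqref{w-asy}, it picks $i\in[\eps n,v)$ with probability $(1+o(1))G_i/(2m\sqrt{iv})$. Hence $y_i-y_v$ converges to twice a mean one exponential, and $G_i$ to an independent size-biased strength, which is Gamma$(m+1,1)$.

Each unrevealed stub of a vertex $j>v$ picks $v$ with probability $(1+o(1))G_v/(2m\sqrt{vj})$. The marks of the vertices that pick $v$ therefore converge to the Poisson process of Section \ref{sec-tree}. The probability that any vertex is found twice is $o(1)$.

By induction, the two marked balls converge to independent balls in the P\'olya point tree. This gives the second claim. The first follows because $V_R^{(r)}$ is an a.s.\ continuous function of the marked ball and its clocks.\qed

\subsection{Hubs and the bridges between them}
\label{sec-bridges}
We now carry out the reduction to hubs. Put
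\[
\bw_i=w_i+m/\sqrt{\Gamma_{m(i-1)+1}},\qquad \gamma_i=1+1/(w_i\sqrt i).
\]
The probability \eqref{stub} has one factor for each end of the edge. After summing over the choice of stub, the factor at vertex $i$ is at most $\bw_i$, whichever end $i$ is.

\begin{Lemma}[Sums of vertex factors]
\label{lem-sums}
For $1\le\ell\le L$, $0\le h\le L/2$ and $j\ge1$,
\begin{gather}
\Big|\sum_{i:\,y_i\le\ell}w_i^2-\frac{m+1}4\ell\Big|\le\ell^{1/5},\qquad
\sum_{i:\,\ell_i\le\ell}w_i^2\le\frac{m+1}4\ell+2\ell^{1/5},\label{harm}\\
\sum_{i:\,y_i\le\ell}(1+G_i)\bw_i^2\le C\ell,\qquad \sum_{i\le j}\gamma_i\bw_i\le K\sqrt j,\label{crude}\\
\sum_{i:\,y_i\ge h}(1+G_i)\gamma_i\bw_i^2\e^{-y_i/6}\le C\e^{-h/6}.\label{tail}
\end{gather}
\end{Lemma}

\begin{proof}
We have $\expec[G_1^2]=m(m+1)$. By \eqref{env}, \eqref{w-asy} and summation by parts, $\sum_{i\le j}w_i^2-\frac{m+1}4\log j$ converges as $j\to\infty$. The first difference in \eqref{harm} is thus $o(1)$ for $\ell\le L/2$, and at most $K$ otherwise. A vertex with $\ell_i\le\ell<y_i$ has $w_i^2\le\e^\ell/n$, and there are at most $n\e^{-\ell}$ such vertices. This gives the second bound in \eqref{harm}.

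For all but finitely many $i$, we have $\bw_i\le C(1+G_i)/\sqrt i$ and $\gamma_i\le C(1+1/G_i)$. The remaining bounds follow by summation by parts from \eqref{env} with $p=-1$ and $p=3$. The exceptional terms enter the first sum in \eqref{crude} only when $\ell>L/2$. In \eqref{tail} they contribute at most $Kn^{-1/6}$. So they do not affect $C$.
\end{proof}

Next we decouple the degrees along a path. A \emph{small exploration} is the event that the edges incident to a set $U_0$ of vertices form a given collection of at most $L$ edges, all of whose endpoints are young. We allow $U_0=\emptyset$, and we call these endpoints \emph{seen}. Let $(N_v)$ be independent Poisson variables with means
\[
\lambda_v=G_v(\e^{y_v/2}-1)\ \text{ if $v$ is young},\qquad \lambda_v=w_v\sqrt n/2\ \text{ otherwise}.
\]
By \eqref{w-asy}, for every $v$,
\begin{equation}
\label{invdeg}
\expec\big[1/(m+N_v)\big]\le\min\{1,1/\lambda_v\}\le C\gamma_v\e^{-y_v/2}.
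\end{equation}

\begin{Lemma}[Decoupling of degrees]
\label{lem-deg}
Condition on a small exploration. Prescribe the targets of at most $L^3$ further stubs, each target lying outside $U_0$ and being older than the vertex of its stub. The following hold with uniform error terms.\\
(a) The prescription has probability $1+o(1)$ times the product of the probabilities \eqref{stub}.\\
(b) Let $U$ be a set of at most $L^3$ unseen vertices, and let $p_v$ be the number of prescribed stubs with target $v$. Let each $f_v$ be a product of functions $d\mapsto1/(d+t)$ with $t\ge0$. Then, given the prescription,
\[
\expec\Big[\prod_{v\in U}f_v(d_v)\Big]\le(1+o(1))\prod_{v\in U}\expec\big[f_v(m+p_v+N_v)\big].
\]
If all vertices of $U$ are young, then the ratio of the two sides tends to one.
\end{Lemma}

\begin{proof}
Any stub hits a given young vertex with probability at most $n^{-1+o(1)}$. The exploration leaves the other stubs independent and conditions them to avoid $U_0$. This multiplies their remaining probabilities by $1+O(n^{-1/2})$, which proves (a).

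For (b), write $d_v=m+p_v+N'_v$, where $N'_v$ counts the remaining stubs with target $v$. Let $p_{kv}$ be the probability that the remaining stub $k$ hits $v$, and put $\lambda'_v=\sum_kp_{kv}$. For $z_v\in[0,1]$,
\[
\expec\Big[\prod_{v\in U}z_v^{N'_v}\Big]=\prod_k\Big(1-\sum_{v\in U}p_{kv}(1-z_v)\Big)\le\exp\Big(-\sum_{v\in U}\lambda'_v(1-z_v)\Big).
\]
For young $v$, \eqref{env} and \eqref{w-asy} give $\lambda'_v=\lambda_v+O(n^{-1/4})$. For other $v$, the stubs $k>mn/2$ alone give $\lambda'_v\ge\lambda_v$. If all of $U$ is young, then $\sum_k(\sum_vp_{kv})^2=o(1)$, so the inequality is sharp up to a factor $1+o(1)$. Finally, $1/(d+t)=\int_0^1z^{d+t-1}dz$, so each $f_v$ is a positive mixture of the functions $d\mapsto z^d$. Integrating proves (b).
\end{proof}

From now on, specifying a path includes specifying the stub that forms each of its edges. A clock at a vertex of degree $d$ has density $d^{-1}\e^{-t/d}\le1/(d+t)$. Consider a possible route with at most $L^2$ edges, whose edge $e$ has stub $k(e)$ and target $i(e)$. By Lemma \ref{lem-deg}, the probability that it is present with clocks in $(dt_e)$ is at most $1+o(1)$ times its \emph{mass}
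\begin{equation}
\label{mass}
\prod_e\frac{w_{i(e)}}{\sqrt{\Gamma_{k(e)}}}\ \prod_v\expec\Big[\prod_{e\text{ owned by }v}\frac{dt_e}{m+p_v+N_v+t_e}\Big].
\end{equation}

An interior vertex of a route is a \emph{hub} if it owns no edge and is older than both of its neighbors. The other interior vertices are \emph{connectors}. Cutting the route at its hubs gives \emph{segments}, and a segment between two hubs is a \emph{bridge}. A bridge has at least one connector, since every edge has an owner.

The mass \eqref{mass} is the product of $w_i^2$ over the hubs $i$, times one factor for each segment. The factor of a segment does not depend on which hubs are at its ends. In upper bounds we drop the requirement that these hubs are older than their neighbors. Let $\beta(t)\,dt$ be the total factor of all bridges with duration in $dt$.

\begin{Lemma}[Density of bridges]
\label{lem-bridge}
(a) The segments with given ends and $q$ connectors have total density at most $C^{q+1}t^q/q!$ at duration $t$, multiplied by $\gamma_v\bw_v$ for each end $v$ that is an end of the route. Apart from these end factors, the sum over $q$ is at most $C_0\e^{C_0t}$.\\
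(b) For $0\le t\le1$,
\begin{equation}
\label{beta}
\frac{m+1}4\beta(t)=at+\frac b2t^2+O(t^3+L^{-2}t).
\end{equation}
\end{Lemma}

\begin{proof}
(a) By \eqref{invdeg}, a vertex $v$ that owns an edge contributes at most $C\gamma_v\e^{-y_v/2}$ to the second product in \eqref{mass}. A connector that owns no edge has an older neighbor, and that neighbor owns the edge between them. Each owner has at most two such younger neighbors. Therefore
\[
\prod_{\text{owners }v}\e^{-y_v/2}\le\prod_{\text{connectors }v}\e^{-y_v/6}.
\]
By \eqref{tail} with $h=0$, the sum over each connector is now at most $C$. There are at most $2^{q+1}$ choices of owners, and integrating over the clocks gives $t^q/q!$.

(b) Bridges with $q\ge3$ contribute $O(t^3)$. By \eqref{tail}, those with $q\le2$ and a connector that is not young contribute $O(L^{-2}t)$. In the remaining terms we use \eqref{env} and \eqref{w-asy}, at a relative error $O(n^{-1/4})$.

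If $q=1$, the connector $v$ uses two of its stubs and owns both edges. The stubs contribute $(m-1)/v$. With $d=m+N_v$, the clocks contribute the expectation of
\[
\int_0^t\frac{ds}{(d+s)(d+t-s)}=\frac t{d^2}-\frac{t^2}{d^3}+O\Big(\frac{t^3}{d^2}\Big).
\]

If $q=2$, let $u<v$ be the connectors, which may come in either order. Vertex $v$ uses two stubs and contributes $(m-1)/v$. Vertex $u$ uses one stub and is the target of another, and contributes $G_u/(2u)$. Each of them owns its outer edge, and either may own the middle edge. With $d=m+N_v$ and $d'=m+1+N_u$, the clocks contribute the expectation of $\frac12t^2(1+O(t))(d+d')/(dd')^2$.

Hence $\beta(t)=(m-1)(S_2t-S_3t^2+\frac12S't^2)+O(t^3+L^{-2}t)$, where
\[
S_j=\sum_{v\text{ young}}\frac1v\,\expec[d^{-j}],\qquad
S'=\sum_{u<v\text{ young}}\frac{G_u}{uv}\,\expec\Big[\frac{d+d'}{(dd')^2}\Big].
\]
By \eqref{ab}, it suffices to show that, for almost every $(\Gamma_k)$,
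\begin{equation}
\label{S-lim}
S_2=2\zeta_3+o(L^{-2}),\qquad S_3=2\zeta_4+o(L^{-2}),\qquad S'=4mJ+o(L^{-2}).
\end{equation}

We first average over the strengths. Then $m+N_v$ has the negative binomial law of $D_{y_v/2}$. The factor $G_u$ has mean $m$ and biases $G_u$ to Gamma$(m+1,1)$, after which $m+1+N_u$ has the law of $D'_{y_u/2}$. So the averages of $S_j$ and $S'$ are Riemann sums in the log-ages, with mesh $n^{-1+o(1)}$, cut off at $20\log L$. In each variable the integrands are monotone and $O(\e^{-y/2})$. Since $\int_0^\infty\prob(D_s=k)\,ds=1/k$ for $k\ge m$, the averages satisfy \eqref{S-lim}.

Truncating the strengths at $L^2$ changes the averages by $o(L^{-2})$, and it does not change the sums for large $n$. After truncation, each strength affects the sums by at most $n^{-1+o(1)}$. The bounded differences inequality and the Borel--Cantelli lemma give \eqref{S-lim}.
\end{proof}

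Both of the remaining proofs use the following expansion. For fixed $\eta$, as $\ell\to\infty$,
\begin{equation}
\label{malthus}
\theta=\sqrt{a\ell}+\frac b{2a}+\eta\ell^{-1/4}+O(\ell^{-1/2})
\quad\Longrightarrow\quad
\ell\Big(\frac a{\theta^2}+\frac b{\theta^3}\Big)=1-\frac{2\eta}{\sqrt a}\ell^{-3/4}+O(\ell^{-1}).
\end{equation}

\subsection{Counting routes below a barrier: Proof of Proposition \ref{prop-lower}}
\label{sec-lower}
All routes that matter here have duration $O(\sqrt L)$. We first discard the long ones. By \eqref{crude} and $r_e\le1$, the expected number of paths from $A_1$ with $k$ edges and weight at most $W$ is at most $K(CLW)^k/k!$. For $k=\lfloor L^2\rfloor$ and $W=O(\sqrt L)$ this tends to zero. So we need only count routes with at most $L^2$ edges, and for these we may use the mass \eqref{mass}.

Put $t_R=g_*(R)$. For $t\ge t_R$, define
\[
\ell(t)=g_*^{-1}(t),\qquad \Phi(t)=\tfrac12\ell(t)-2\log\ell(t).
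\]
For $t<t_R$, put $\ell(t)=R$, and extend $\Phi$ linearly with slope $\Theta=\Phi'(t_R)$. Differentiation gives, for all $t$,
\begin{equation}
\label{Phi}
\Phi'(t)=\sqrt{a\ell(t)}+\frac b{2a}+\frac a2\ell(t)^{-1/4}+O(\ell(t)^{-1/2}).
\end{equation}
When $R_0$ is large, we also have $0\le\Phi''\le C$ away from $t_R$, and $\Theta\ge C_0+1$. Define
\[
H(t)=\sum_{i:\,\ell_i\le\ell(t)}w_i^2,\qquad (\KK f)(t)=\int_0^\infty\beta(z)H(t-z)f(t-z)\,dz .
\]
The operator $\KK$ appends a hub below the barrier $\ell(\cdot)$, followed by a bridge.

\begin{Lemma}[Growth below the barrier]
\label{lem-super}
For $t\le g_*(L)$, we have $(\KK\e^\Phi)(t)\le\big(1-c\,\ell(t)^{-3/4}\big)\e^{\Phi(t)}$.
\end{Lemma}

\begin{proof}
Write $\ell=\ell(t)\le L$ and $\theta=\Phi'(t)$. The difference $\Phi(t-z)-\Phi(t)$ is at most $-\theta z+Cz^2$ for $z\le1$. For $z\ge1$ it is at most $C-\theta-\Theta(z-1)$. We use Lemma \ref{lem-bridge}(b) on the first range and Lemma \ref{lem-bridge}(a) on the second, and obtain
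\[
\frac{m+1}4\int_0^\infty\beta(z)\e^{\Phi(t-z)-\Phi(t)}dz\le\frac a{\theta^2}+\frac b{\theta^3}+O(\ell^{-2}).
\]
By \eqref{harm}, $H(t-z)\le\frac{m+1}4\ell(1+O(\ell^{-4/5}))$. By \eqref{malthus} and \eqref{Phi}, it follows that
\[
\e^{-\Phi(t)}(\KK\e^\Phi)(t)\le1-\sqrt a\,\ell^{-3/4}+O(\ell^{-4/5}).
\]
This proves the lemma when $R_0$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
Fix $s$, and let routes from $A_1$ start at time $-s$. Call such a route \emph{early} if it ends with a push, at some time $t$, at a vertex $x$ with $\ell_x>\ell(t)$. Then $V_{n,R}(A_1)<s$ exactly when an early route exists. Since $\ell_x\le L$, an early route ends before time $g_*(L)$.

Call a route \emph{tame} if each of its hubs $i$ satisfies $\ell_i\le\ell(t)$ at the time $t$ at which it is reached. The part of a route up to a hub ends with a push. Hence a route is tame if none of its proper initial parts is early.

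We now sum the masses of tame routes. Below, $K$ does not depend on $s$. By \eqref{crude}, the end factor at the uniform vertex $A_1$ has mean at most $K/\sqrt n$. Put $u_0(t)=\e^{C_0(t+s)}{\bf 1}_{\{t\ge-s\}}$ and $u=\sum_{j\ge0}\KK^ju_0$. By Lemma \ref{lem-bridge}(a), the initial parts of tame routes that end at a hub at time $t$ have total density at most $Kn^{-1/2}H(t)u(t)$. This includes the factor $w_i^2$ of that hub.

The function $\Phi$ has slope $\Theta$ to the left of $t_R$, and grows quadratically to the right of it. So
\[
u_0(t)\le\e^{\Theta(t+s)}\le K\e^{\Theta s}\ell(t)^{-3/4}\e^{\Phi(t)}.
\]
By Lemma \ref{lem-super}, if $K$ is large enough, then $f=K\e^{\Theta s}\e^\Phi$ satisfies $u_0+\KK f\le f$ on $(-\infty,g_*(L)]$. By induction on the partial sums, $u\le f$ there.

To allow for a last segment, put
\[
\bar u(t)=u_0(t)+\int_{-s}^tH(z)u(z)\e^{C_0(t-z)}dz .
\]
We have $\Phi'\ge C_0+1$, $H(t)\le C\ell(t)$ and $\e^{\Phi(t)}\le\e^{\ell(t)/2}/\ell(t)^2$. Therefore
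\begin{equation}
\label{ubar}
\bar u(t)\le K\e^{\Theta s}\e^{\ell(t)/2}/\ell(t),\qquad -s\le t\le g_*(L).
\end{equation}

(a) If there is an early route, then one with the fewest edges is tame. The last vertex $x$ of an early route ending at time $t$ satisfies $x<n\e^{-\ell(t)}$. By \eqref{crude}, its end factor sums to at most $K\sqrt n\,\e^{-\ell(t)/2}$. So by \eqref{ubar}, for $t_1\ge-s$, the expected number of tame early routes ending after time $t_1$ is at most
\begin{equation}
\label{late}
K\e^{\Theta s}\int_{t_1}^\infty\frac{dt}{\ell(t)}.
\end{equation}
The integral converges, because $\ell(t)/t^2\to a$. Taking $t_1=-s$ and $s\to-\infty$ proves (a).

(b) Choose $t_1$ so that \eqref{late} is small. Consider the tame early routes with $k$ edges that end before $t_1$. There are at most $2^k$ choices for the positions of the hubs, and each hub contributes at most $C\ell(t_1)$. By Lemma \ref{lem-bridge}(a), the expected number of these routes is at most $K\big(C\ell(t_1)(t_1+s)\big)^k/k!$. The sum over $k>r$ tends to zero as $r\to\infty$, which proves (b).

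(c) Put $t^*=g_*(L)$, and ignore the event $A_1=A_2$. On the event in (c), there is a route from $A_1$ to $A_2$ of duration at most $2t^*+s_1+s_2$. It is tame when run from $A_1$, starting at time $-s_1$. It is also tame when run backwards from $A_2$, starting at time $-s_2$.

Assign to $A_1$ the hubs that are reached from $A_1$ by time $t^*$, and assign the others to $A_2$. The latter are reached from $A_2$ by time $t^*$. Let $z_i\le t^*$ be the time at which the last hub assigned to $A_i$ is reached from $A_i$, with $z_i=-s_i$ if there is none. The one segment between the two groups has duration at most $(t^*-z_1)+(t^*-z_2)$. By Lemma \ref{lem-bridge}(a), it contributes at most $\e^{C_0(t^*-z_1)}\e^{C_0(t^*-z_2)}$.

Let $\bar u_i$ be the function $\bar u$ for $s=s_i$. By \eqref{ubar}, the expected number of such routes is at most
\[
\frac Kn\,\bar u_1(t^*)\,\bar u_2(t^*)\le K\e^{\Theta(s_1+s_2)}L^{-2}\to0 .\qedhere
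\]
\end{proof}

\subsection{Reaching the oldest vertex: Proof of Proposition \ref{prop-upper}}
\label{sec-upper}
The main work is in the following lemma.

\begin{Lemma}[A fast path to vertex $1$]
\label{lem-fast}
Let $R\ge R_0$. Condition on a small exploration, and let $x\notin U_0$ be a seen vertex with $\ell_x>R$. With conditional probability at least $1-C/R-o(1)$, uniformly in the exploration and in $x$,
\begin{equation}
\label{fast}
T(x,1)\le g(L)-g(\ell_x)+CR^{-1/4}.
\end{equation}
\end{Lemma}

\begin{proof}
We construct a probability law $Q$ on fast paths from $x$ to $1$. We then count the paths that are present, with weights chosen according to $Q$, and compute two moments.

\medskip\noindent{\it Step 1: The law $Q$.}
In this proof a bridge $B$ has one or two young connectors and no owners. Its two outer edges are formed by stubs of connectors. Its edges carry weights $t_e\in[0,1]$, whose sum is $|B|$. To an outer edge at the connector $v$, and to a middle edge $uv$, we assign respectively the reference densities
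\[
f_e=\frac1{d_v+t_e+t_e^2},\qquad f_e=\e^{-t_e}\Big(\frac1{d_u}+\frac1{d_v}\Big).
\]
For $t\le1$, the function $r\mapsto r\e^{-rt}$ is increasing on $[0,1]$, and $d\e^{t/d}\le d+t+t^2$. So in both cases
\begin{equation}
\label{thin}
f_e\le r_e\e^{-r_et_e}\le1 .
\end{equation}

Define a measure $\omega$ on bridges as follows. Take the product of the probabilities \eqref{stub} over the edges, omitting the factors $w$ of the two hubs. Multiply it by $\expec[\prod_ef_e]\prod_edt_e$, where each $d_v$ is replaced by $m+p_v+N_v$.

Let $L^*=L+\frac12L^{1/5}$. For $R\le\nu\le2L$, put
\begin{gather*}
\theta_\nu=\sqrt{a\nu}+\frac b{2a}-\nu^{-1/4},\qquad \CC_\nu=\{i:y_i\le10\log\nu,\ G_i\le\nu\},\\
\HH_\nu=\begin{cases}\{i:20\log\nu<y_i\le\nu-\nu^{1/5},\ G_i\le\nu\}&\text{if }\nu<L^*,\\ \{1\}&\text{if }\nu\ge L^*.\end{cases}
\end{gather*}
A bridge is \emph{$\nu$-admissible} if its connectors lie in $\CC_\nu$ and $\nu^{-1}\le|B|\le\nu^{-1/3}$. Define
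\[
M_\nu=\int_{\nu\text{-admissible}}\e^{-\theta_\nu|B|}\omega(dB),\qquad \rho_\nu=M_\nu\sum_{j\in\HH_\nu}w_j^2 .
\]

The expansions in the proof of Lemma \ref{lem-bridge}(b) are unchanged for the densities $f_e$. By \eqref{tail}, restricting the connectors to $\CC_\nu$ adds an error $O(t/\nu)$ to \eqref{beta}. The restriction on $|B|$ changes $M_\nu$ by $O(\nu^{-2})$. So \eqref{malthus} gives
\[
\frac{m+1}4\nu M_\nu=1+\frac2{\sqrt a}\nu^{-3/4}+O(\nu^{-1}).
\]
For $\nu<L^*$, \eqref{harm} and \eqref{crude} give $\sum_{j\in\HH_\nu}w_j^2=\frac{m+1}4\nu+O(\nu^{1/5})$. Hence, when $R_0$ is large,
\begin{equation}
\label{rho}
M_\nu\ge c/\nu,\qquad \rho_\nu\ge1\ \text{ for }\nu<L^*,\qquad \rho_\nu\ge1/(KL)\ \text{ for }\nu\ge L^*.
\end{equation}

Let $Q$ be the law of the following Markov chain, started at $(h_0,\nu_0)=(x,\ell_x)$. A \emph{step} from $(i,\nu)$ chooses a $\nu$-admissible bridge $B$ and a hub $j\in\HH_\nu$ with law
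\begin{equation}
\label{step}
\rho_\nu^{-1}\e^{-\theta_\nu|B|}\,\omega(dB)\,w_j^2 .
\end{equation}
It joins $i$ to $j$ by $B$, and moves to $(j,\nu+2\theta_\nu|B|)$. The chain stops on reaching vertex $1$.

A step increases $\nu$ by at least $c\nu^{-1/2}$ and at most $C\nu^{1/6}$. So the resulting walk has at most $L^2$ vertices, and the final value of $\nu$ is at most $L+L^{1/5}$. It also follows that each hub is older than the connectors of the adjacent bridges.

For $\ell$ between consecutive values $\nu_r$ and $\nu_{r+1}$, we have $1/(2\theta_{\nu_r})\le g'(\ell)+C\ell^{-5/4}$. The total weight of the walk is therefore
\[
\sum_r\frac{\nu_{r+1}-\nu_r}{2\theta_{\nu_r}}\le g(L+L^{1/5})-g(\ell_x)+CR^{-1/4}.
\]
Since $g(L+L^{1/5})=g(L)+o(1)$, it suffices to find one possible walk of the chain in the weighted graph.

\medskip\noindent{\it Step 2: The first moment.}
Every vertex $v\ne1$ that the chain can use has $v\ge\exp(L^{1/5}/2)$. Hence
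\begin{equation}
\label{delta}
\bw_v\le\delta:=\exp(-L^{1/5}/5).
\end{equation}
Note that $L^C\delta\to0$ for every $C$. A step uses a given such vertex with probability at most $L^C\delta^2$. So with $Q$-probability $1-o(1)$, the walk is self-avoiding and contains no seen vertex other than $x$.

Let $\pi$ be a self-avoiding sequence of hubs and bridges from $x$ to $1$ with no seen vertex other than $x$. Put $X_\pi=0$ unless $\pi$ is present and, with its actual edge weights, is a possible walk of the chain. In that case put
\[
X_\pi=\psi(\pi)\prod_{e\in\pi}\frac{f_e}{r_e\e^{-r_et_e}},\qquad
\psi(\pi)=\prod_{\text{steps}}\frac{w_j}{w_i}\,\rho_\nu^{-1}\e^{-\theta_\nu|B|},
\]
where each step goes from $(i,\nu)$ through $B$ to $j$. Let $Z=\sum_\pi X_\pi$.

The product over $e$ replaces the true densities of the weights by the reference densities. By Lemma \ref{lem-deg}, up to an overall factor $1+o(1)$, each step then occurs with measure $w_iw_j\,\omega(dB)$. Multiplied by the corresponding factor of $\psi$, this is \eqref{step}. Hence $\expec[Z]=1-o(1)$.

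\medskip\noindent{\it Step 3: Pairs of paths.}
We now bound $\expec[Z^2]=\sum_{\pi,\pi'}\expec[X_\pi X_{\pi'}]$. Let $\Pi$ be the set of vertices of $\pi$ other than $1$. An edge of $\pi'$ is \emph{new} if it is not an edge of $\pi$. A step of $\pi'$ is \emph{copied} if it has no new edge. It is \emph{free} if none of its vertices, except possibly the first, lies in $\Pi$. All edges of a free step are new. Pairs that prescribe two targets for one stub contribute nothing.

For each shared edge, we drop the ratio $f_e/(r_e\e^{-r_et_e})$ from $X_{\pi'}$, as \eqref{thin} allows. For each new edge in a step that is not free, we bound $f_e$ by $1$. We then apply Lemma \ref{lem-deg} to the connectors of $\pi$ and of the free steps, which are all distinct. The edges of $\pi'$ can only increase $p_v$ at the connectors of $\pi$, which decreases the densities. We obtain
\begin{equation}
\label{second}
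\expec[Z^2]\le(1+o(1))\int Y(\pi)\,Q(d\pi),
\end{equation}
with the integral restricted to self-avoiding $\pi$. Here $Y(\pi)$ is the sum over $\pi'$, integrated over the weights of its new edges, of a product with one \emph{contribution} for each step. A free step contributes \eqref{step}. Any other step from $(i,\nu)$ to $j$ contributes
\begin{equation}
\label{contrib}
\frac{w_j}{w_i}\,\rho_\nu^{-1}\e^{-\theta_\nu|B|}\prod_{e\text{ new}}\frac{w_{i(e)}}{\sqrt{\Gamma_{k(e)}}}\,dt_e .
\end{equation}
We shall show that $Y(\pi)\le1+C/R+o(1)$, uniformly in $\pi$.

We sum \eqref{contrib} over the steps from a given state by the following rules.
\begin{itemize}
\item A connector or end hub outside $\pi$ carries two factors, each at most $\bw$. By \eqref{crude}, it sums to at most $CL$.
\item A vertex of $\pi$ can be chosen in at most $L^2$ ways.
\item Each end of a new edge that lies in $\Pi$ gives a factor at most $\delta$.
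\item If the first edge is new, then its factor $w_i$ cancels the denominator.
\end{itemize}
By \eqref{rho}, the factors $\rho_\nu^{-1}$ and $w_1$ are at most $L^2$.

\medskip\noindent{\it Step 4: Returns to $\pi$ are negligible.}
Given an initial sequence of steps of $\pi'$ ending at a hub $i$, consider the total contribution of all its continuations. We take this to be $1$ when $i=1$. Let $\Yout\ge1$ be its supremum over all initial sequences with $i\notin\Pi$. Let $\Yin$ be the supremum of $w_i$ times this total over all initial sequences with $i\in\Pi$. Both are finite, since the number of steps is bounded.

Start from $i\notin\Pi$. The continuations with only free steps contribute at most $1$, because \eqref{step} is a probability law. Any other continuation begins with at most $L^2$ free steps, and for each given number of steps these contribute at most $1$ in total. The next step starts outside $\pi$, so its first edge is new, and it enters $\Pi$ along a new edge. The rules above give
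\[
\Yout\le1+L^C\delta\,(\Yin+\Yout).
\]

Now start from $i\in\Pi$, and consider the maximal initial run of copied steps, which may be empty. The run is a subpath of $\pi$, and its interior hubs are exactly the vertices that are older than both neighbors. So it is determined by its last vertex $i'$. By \eqref{rho}, it contributes at most $L^2w_{i'}/w_i$. If $i'\ne1$, the next step has a new edge. Such steps that end outside $\Pi$ contribute at most $L^C/w_{i'}$ in total. Those that end at a given $j\in\Pi$ must enter $\Pi$ along a new edge, so they contribute at most $L^C\delta w_j/w_{i'}$. Thus
\[
\Yin\le L^C(\Yout+\delta\Yin).
\]
Since $L^C\delta\to0$ for every $C$, the two inequalities yield
\begin{equation}
\label{YY}
\Yout=1+o(1),\qquad \Yin\le L^C .
\end{equation}

\medskip\noindent{\it Step 5: The common beginning.}
Let $(h_r,\nu_r)$ be the states of $\pi$. The sets $\CC_\nu$ and $\HH_\nu$ are disjoint. So, by induction, if the first $r$ steps of $\pi'$ are copied, then they are the first $r$ steps of $\pi$. Let $\kappa_r$ be their contribution, with $\kappa_0=1$. By the definition of the level, $w_x\ge\e^{\ell_x/2}/\sqrt n$. As long as $h_r\ne1$, \eqref{rho} therefore gives
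\begin{equation}
\label{kappa}
\kappa_r\le\frac{w_{h_r}}{w_x}\e^{-(\nu_r-\ell_x)/2}\le\sqrt n\,w_{h_r}\e^{-\nu_r/2}.
\end{equation}
In the same way, the term $\pi'=\pi$ contributes at most $KL\sqrt n\,\e^{-L^*/2}=o(1)$.

For $r\ge1$ we have $h_r\in\HH_{\nu_{r-1}}$, so that $\sqrt n\,w_{h_r}\le C\nu_r\exp((\nu_r-\nu_r^{1/5})/2)$. For $r\ge0$, a connector $u$ of the bridge of $\pi$ that follows $h_r$ has $\sqrt n\,\bw_u\le C\nu_r^6$. Let $\kappa'_r$ be the sum of $\kappa_r\bw_u/w_{h_r}$ over these one or two connectors. By \eqref{kappa},
\[
\kappa_r\le C\nu_r\e^{-\nu_r^{1/5}/2}\quad(r\ge1),\qquad \kappa'_r\le C\nu_r^6\e^{-\nu_r/2}\quad(r\ge0).
\]
All $\nu_r$ exceed $R$, and at most $C\sqrt\nu$ of them lie in $[\nu,\nu+1]$. Summing over the $r$ with $h_r\ne1$, we get
\begin{equation}
\label{kappasum}
\sum_{r\ge1}\kappa_r+\sum_{r\ge0}\nu_r^2\kappa'_r\le C/R .
\end{equation}

Suppose that step $r+1$ is the first step of $\pi'$ that is not copied. It leaves $\pi$ along a new edge, either at $h_r$ or at a connector $u$ of the next bridge of $\pi$. There are three cases.
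\begin{itemize}
\item The step leaves at $h_r$ and does not meet $\Pi$ again. Then it is free, and these paths contribute at most $\kappa_r\Yout$.
\item The step leaves at $u$ and does not meet $\Pi$ again. The new edge at $u$ gives a factor $\bw_u$. A further connector, if there is one, sums to at most $C\nu_r$ by \eqref{crude}. The end hub and $\rho_{\nu_r}^{-1}$ together give $1/M_{\nu_r}\le C\nu_r$. These paths contribute at most $C\nu_r^2\kappa'_r\Yout$.
\item The step meets $\Pi$ again, which gives an extra factor $\delta$. These paths contribute at most $(\kappa_r+\kappa'_r)L^C\delta\,(\Yin+\Yout)$.
\end{itemize}
Sum over $r$ and use \eqref{YY} and \eqref{kappasum}. This gives $Y(\pi)\le1+C/R+o(1)$. By \eqref{second} and the Cauchy--Schwarz inequality,
\[
\prob(Z>0)\ge\expec[Z]^2/\expec[Z^2]\ge1-C/R-o(1).
\]
By Step 1, $Z>0$ implies \eqref{fast}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-upper}]
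By Proposition \ref{prop-lower}(b), it suffices to prove the bound with $V^{(r)}_{n,R}$ in place of $V_{n,R}$, for each fixed $r$. Explore from $A_1$ in stages. At stage $k$, let $U_0$ be the ball of radius $k-1$, and reveal all edges incident to $U_0$ and all clocks at vertices of $U_0$. This determines $V^{(k)}_{n,R}(A_1)$, since a route that ends with a push uses no clock at its last vertex.

Stop at the first $k\le r$ with $V^{(k)}_{n,R}(A_1)<s$. A route attaining this minimum has exactly $k$ edges. Its last vertex $x$ satisfies $\ell_x>R$ and $T(A_1,x)<s+g_*(\ell_x)$. By Proposition \ref{prop-local}, {\bf whp} the revealed edges form a tree and a small exploration, and then $x\notin U_0$. The revealed clocks play no part in the proof of Lemma \ref{lem-fast}. So with conditional probability at least $1-C/R-o(1)$,
\[
T(A_1,1)\le s+g_*(\ell_x)+g(L)-g(\ell_x)+CR^{-1/4}\le g(L)+s+(C+1)R^{-1/4}.\qedhere
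\]
\end{proof}

\section{The spreading curve: Proof of Theorem \ref{thm-curve}}
\label{sec-curve}
(a) By Theorem \ref{thm-main}(b), the first two moments of $I_n(1,g(L)+t)$ converge to $F(t)$ and $F(t)^2$. This gives convergence in probability for each $t$. The convergence is uniform, since the functions are monotone and $F$ is a continuous distribution function.

(b) Fix $\eps>0$. By Theorem \ref{thm-main}(b) and Markov's inequality, the fraction of vertices $x$ with
\[
|T(A_1,x)-T(A_1,1)-T(1,x)|>\eps
\]
tends to zero in probability. The first claim follows from (a) and the uniform continuity of $F$. The second follows because $T(A_1,1)=g(L)+O_\prob(1)$.

(c) By (a) and Theorem \ref{thm-main}(b), the fraction of pairs $(x,x')$ with $T(x,x')\le2g(L)-2M$ converges in probability to $\prob(V_1+V_2\le-2M)$. Choose $M$ so that this limit is below $\eps^2$. If $I_n(v,g(L)-M)>\eps$ for some $v$, then the triangle inequality makes the fraction larger than $\eps^2$. So {\bf whp} there is no such $v$.\qed

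\section{Conclusion}
\label{sec-conc}
We end with three questions that are not answered here.

\smallskip\noindent
(a) {\bf The hopcount:} Under the law $Q$ of Section \ref{sec-upper}, a typical step has two edges and increases $\nu$ by about $4$ on average. This suggests that the rumor reaches a typical vertex through $(1+o_\prob(1))\log n$ calls, for every $m\ge2$. Its path would then be longer than a shortest path by a factor of order $\log\log n$.

\smallskip\noindent
(b) {\bf The law of the delay:} Formula \eqref{Vdef} identifies $V$, but does not give $F$ in closed form. The upper tail of $V$ would be of particular interest, since it governs how quickly the uninformed fraction decays after the window in Theorem \ref{thm-curve}.

\smallskip\noindent
(c) {\bf Universality:} The proof uses a harmonic sum over the hubs, together with a density of bridges that vanishes linearly at zero. We expect a limit law of the same form for Chung--Lu graphs and configuration models with degree exponent $3$, with different values of $a$ and $b$. We also expect Theorem \ref{thm-main} to hold unchanged if loops are erased and multiple edges are merged before the protocol is run.

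\end{document}
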